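\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\cg}{\mathcal G}
\newcommand{\cu}{\mathcal U}
\newcommand{\bx}{\mathbf X}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ho}{\hat{\otimes}}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

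\title[Optimal regularity in non-commutative stochastic calculus]{On the optimal regularity of the coefficients in non-commutative rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth the coefficients of $dY=\sum_i f_i(Y)\cdot dX\cdot g_i(Y)$ must be for the well-posedness and approximation theorems of Deya and Schott to hold. For a $\ga$-H\"older path with a product L\'evy area, $\frac13<\ga<\frac12$, the class $C^{1/\ga}$ is enough. For the free Brownian motion, Lipschitz continuity is enough, with no ellipticity assumption: the Stratonovich equation has a unique solution, and the Wong--Zakai approximations converge to it in operator norm. In both cases uniqueness fails for every smaller H\"older exponent.
\end{abstract}

\maketitle

\section{Introduction}

Rough paths theory solves a differential equation by expanding its coefficients along the solution, so that a rougher signal calls for smoother coefficients. In finite dimension the exact requirement is known. For a $\ga$-H\"older signal with $\frac13<\ga<\frac12$, Davie \cite{Da} proved that uniqueness holds for coefficients of class $C^{1/\ga}$ and may fail below this exponent. We study the same question for the equation
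\begin{equation}\label{eq}
Y_0=A,\qquad dY_t=\sum_{i=1}^m f_i(Y_t)\cdot dX_t\cdot g_i(Y_t),
\end{equation}
where $X$ and $Y$ are self-adjoint paths in an operator algebra.

\smallskip

The rough-paths treatment of \eqref{eq} is due to Deya and Schott \cite{DS}. They assume that $X$ is $\ga$-H\"older with $\ga>\frac13$ and carries a \emph{product L\'evy area}. Their coefficients lie in the class $\mathbf F_3\subset C^3_b$ of Fourier transforms of measures with three finite moments. They then obtain a unique solution \cite[Theorem 4.15]{DS}. It is the limit of the solutions driven by the linear interpolations of $X$ whenever these interpolations and their areas converge \cite[Theorem 4.17]{DS}, as is the case for the free Brownian motion \cite[Proposition 5.5]{DS}.

\smallskip

Later work has mostly concerned the driver: see \cite{DS2} for the $q$-Brownian motion with $q\in[0,1)$, \cite{DS3} for fractional noise, and \cite{CHP} for all $q\in(-1,1)$ with analytic coefficients. The recent paper \cite{GL} still works in $\mathbf F_3$ and smaller classes. Low regularity has been reached for free \emph{It\^o} equations. Jekel, Kemp and Nikitopoulos \cite{JKN} solve them for locally Lipschitz coefficients (see also \cite{WY1}), while the operator-norm convergence of the Euler scheme is proved in \cite{WY2} for locally \emph{operator} Lipschitz coefficients. These results do not cover the Stratonovich equation with Lipschitz coefficients, because its It\^o form contains a derivative of the coefficients.

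\smallskip

We prove the two following statements.

\smallskip

\noindent\textbf{1)} For a general driver and $\frac13<\ga<\frac12$, both theorems of \cite{DS} hold with $C_b^{1/\ga}$ in place of $\mathbf F_3$ (Theorem \ref{thm:rough}). Uniqueness fails in $C_b^\alpha$ for every $\alpha<1/\ga$ (Proposition \ref{prop:sharp1}).

\smallskip

\noindent\textbf{2)} For the free Brownian motion, well-posedness and approximation hold for all \emph{bounded Lipschitz} coefficients, and the convergence takes place in the same operator-norm H\"older topology as in \cite{DS} (Theorem \ref{thm:free}). Uniqueness fails in $C_b^\alpha$ for every $\alpha<1$ (Proposition \ref{prop:sharp2}).

\smallskip

The first statement combines Davie's method with Peller's estimates for functions of operators. The second one is our main result, and it lies a full derivative below the reach of the first. Its proof has two main ingredients. One is a bound on the spectral density of the solution, weighted by the size of the noise, which makes the Stratonovich correction log-Lipschitz. The other is a way of passing from $L^2$-convergence to norm convergence. It does not require the coefficients to be operator Lipschitz, which Lipschitz functions need not be \cite{Fa}.

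\smallskip

Section \ref{sec:setting} fixes the setting and gathers tools from functional calculus and free stochastic calculus. Section \ref{sec:rough} treats general drivers. Section \ref{sec:free}, which does not depend on it, treats the free Brownian motion and ends with some open problems.

\section{The non-commutative setting}\label{sec:setting}

\subsection{Notations}
We work on an interval $[0,T]$ and write $\ca_\ast$ for the self-adjoint part of a unital $C^\ast$-algebra $\ca$. As in \cite{DS}, we set $\delta Y_{st}=Y_t-Y_s$ and $\delta M_{sut}=M_{st}-M_{su}-M_{ut}$, and $\cac_1^\ga(\ca)$ is the space of $\ga$-H\"older paths for the operator norm. On tensor products we use
\[
(U_1\otimes U_2)\cdot(V_1\otimes V_2)=U_1V_1\otimes V_2U_2,\qquad (U\otimes V)\sharp X=UXV,
\]
and $\ho$ denotes the projective tensor product. The divided difference of $f$ is $\partial f(x,y)=\frac{f(x)-f(y)}{x-y}$, equal to $f'(x)$ on the diagonal if $f$ is $C^1$. For a function $h$ of two variables and $Y\in\ca_\ast$, we write $h(Y)$ for $h(Y\otimes1,1\otimes Y)$.

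The coefficients of \eqref{eq} enter through
\[
\si(x,y)=\sum_{i=1}^m f_i(x)g_i(y),\qquad a(x)=\si(x,x).
\]
We always assume that $\si(y,x)=\overline{\si(x,y)}$. This keeps solutions self-adjoint and covers both choices of $g$ allowed in \cite{DS}. Finally we put
\[
\Lambda(r)=\log(e+1/r).
\]
The function $r\Lambda(r)$ is increasing and concave. The constants denoted by $C$, or hidden in $\lesssim$ and $O(\cdot)$, depend only on $T$, $m$, $\|A\|$, the exponents, and the norms of the coefficients and of the driver.

\subsection{Functional calculus}
For scalar functions, the next lemma is due to Aleksandrov and Peller \cite{AP}. We need it for matrix-valued functions, with $f(Y)\in M_d(\C)\otimes\ca$ and a constant independent of $d$.

\begin{lemma}\label{lem:AP}
Let $f:\R\to M_d(\C)$ be bounded, with concave modulus of continuity $\omega$. If $Y,Y'\in\ca_\ast$ and $\|Y-Y'\|\le r$, then $\|f(Y)-f(Y')\|\le c\sum_{j\ge0}2^{-j}\omega(2^jr)$ for an absolute constant $c$. This bound is $O(r\Lambda(r))$ for bounded Lipschitz $f$, and $O(Kr^{3/4})$ if $\omega(r)=Kr^{3/4}$.
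\end{lemma}

\begin{proof}
Let $P_y(x)=\frac1\pi\im(x-iy)^{-1}$ be the Poisson kernel. We have $\int|Y-x\pm iy|^{-2}dx=\pi/y$. The resolvent identity and the Cauchy--Schwarz inequality therefore give, for every bounded matrix-valued $\psi$,
\begin{equation}\label{poisson}
\|(P_y*\psi)(Y)-(P_y*\psi)(Y')\|\le r\|\psi\|_\infty/y.
\end{equation}
The kernels $K_y=2P_y-P_{2y}$ and $\tilde K_y=\frac12(3P_y-P_{3y})$ are probability densities with first absolute moment $O(y)$. Hence $K_y*f$ and $\tilde K_y*f$ are uniformly within $O(\omega(y))$ of $f$. Moreover
\[
K_y*f-K_{2y}*f=2P_y*(f-\tilde K_y*f).
\]
Replace $f$ with $K_r*f$, telescope over $y=2^jr$ and apply \eqref{poisson}. The boundary term at $y=\infty$ vanishes, again by \eqref{poisson}.
\end{proof}

The scalar case of the following lemma is classical \cite{BiSo}.

\begin{lemma}\label{lem:HS}
Let $W,W'$ be bounded self-adjoint operators on a Hilbert space and let $f:\R\to M_d(\C)$ be $1$-Lipschitz. Then $\|f(W)-f(W')\|\le\|W-W'\|_{\HS}$. If $d=1$, then $\|f(W)-f(W')\|_{\HS}\le\|W-W'\|_{\HS}$.
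\end{lemma}

\begin{proof}
In finite dimension, take eigenbases $(e_i)$, $(e'_j)$ with eigenvalues $\lambda_i$, $\lambda'_j$. The $(i,j)$ block of $f(W)-f(W')$ is $(f(\lambda_i)-f(\lambda_j'))\langle e'_j,e_i\rangle$, and its norm is at most $|\langle(W-W')e'_j,e_i\rangle|$. Both claims follow. In general, compress $W$ and $W'$ to finite-dimensional subspaces and take strong limits.
\end{proof}

\begin{lemma}\label{lem:peller}
Let $p\in(2,3)$ and $f\in C_b^p(\R)$. Then $Y\mapsto f(Y)$ belongs to $C_b^p(\ca_\ast;\ca)$ and $Y\mapsto\partial f(Y)$ belongs to $C_b^{p-1}(\ca_\ast;\ca\ho\ca)$, with bounds independent of $\ca$. Moreover $df(Y)H=\partial f(Y)\sharp H$.
\end{lemma}

\begin{proof}
For bounded $f$ with Fourier support in $[R,3R]$, Peller's formula \cite{Pe} reads
\[
\partial f(x,y)=i\int_0^{3R}\big\{e^{i\theta(x-y)}f_\theta(y)+e^{i\theta(y-x)}f_\theta(x)\big\}\,d\theta,
\]
where $\hat f_\theta(\xi)=(1-\theta/|\xi|)_+\hat f(\xi)$ and $\|f_\theta\|_\infty\lesssim\|f\|_\infty$. If the Fourier support lies in $[-R,R]$, apply this to $e^{2iRx}f$ and use the Leibniz rule. We obtain $\partial f=\int u_\theta\otimes v_\theta\,d\theta$, where $u_\theta,v_\theta$ have Fourier support in $[-CR,CR]$ and $\int\|u_\theta\|_\infty\|v_\theta\|_\infty d\theta\lesssim R\|f\|_\infty$. Since $f(Y)-f(Y')=\int u_\theta(Y)(Y-Y')v_\theta(Y')\,d\theta$, induction on $k$ gives
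\[
\|d^kf(Y)\|\lesssim R^k\|f\|_\infty,\qquad\|d^k(\partial f)(Y)\|\lesssim R^{k+1}\|f\|_\infty\qquad(k\le3).
\]
The $j$-th Littlewood--Paley block of $f\in C_b^p$ has $R\simeq2^j$ and supremum $O(2^{-jp})$. As $p$ is not an integer, summing over $j$ proves the lemma.
\end{proof}

\subsection{Free stochastic calculus}\label{subsec:free}
Let $(\ca,\vp)$ be a von Neumann algebra with a faithful normal tracial state. Let $(\ca_t)$ be a filtration by von Neumann subalgebras, with conditional expectations $E_t$. A \emph{free Brownian motion} is an adapted self-adjoint process $X$ with $X_0=0$ such that $\delta X_{st}$ is centered semicircular of variance $t-s$ and free from $\ca_s$. Biane and Speicher \cite{BS} constructed the It\^o integral of adapted biprocesses and proved its $L^2$-isometry, the product rule, and the inequality \cite[Theorem 3.2.1]{BS}
\begin{equation}\label{BG}
\Big\|\int U_u\sharp dX_u\Big\|^2\le8\int\|U_u\|^2\,du.
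\end{equation}
Here and in Section \ref{sec:free}, tensors are measured in the spatial norm of $\ca\otimes\ca^{\mathrm{op}}$.

Suppose that the $f_i,g_i$ are continuous and that $Y$ is a continuous adapted self-adjoint process with
\begin{equation}\label{itoproc}
Y_t=A+\int_0^t\si(Y_u)\sharp dX_u+\int_0^t\beta_u\,du,
\end{equation}
where $\beta$ is adapted, bounded in norm and measurable in $L^2(\vp)$. The traced It\^o formula (see \cite{BS,Ni}) states that the law $\mu_t$ of $Y_t$ satisfies, for $\psi\in C^2$,
\begin{equation}\label{ito}
\frac d{dt}\int\psi\,d\mu_t=\frac12\iint|\si|^2\,\partial(\psi')\,d\mu_t\,d\mu_t+\vp(\psi'(Y_t)\beta_t).
\end{equation}

We also use a little free Malliavin calculus. Fix $s<t$ and put $\Delta=\delta X_{st}$. On non-commutative polynomials in $\Delta$ with coefficients in $\ca_s$, let $\nabla$ be the derivation with $\nabla\ca_s=0$ and $\nabla\Delta=1\otimes1$. Let $\cg_{st}$ be the norm closure of the set of pairs $(F,\nabla F)$. If $(F,J),(G,K)\in\cg_{st}$, polynomial approximation shows that
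\begin{equation}\label{chain}
\big(FG,\,(1\otimes G)\cdot J+(F\otimes1)\cdot K\big)\in\cg_{st},\qquad\big(f(F),\,\partial f(F)\cdot J\big)\in\cg_{st},
\end{equation}
the latter when $F=F^\ast$ and $f\in C^1$. The next lemma contains the forms we need of Voiculescu's integration by parts \cite{Vo} and of the free Clark--Ocone formula \cite{BS}.

\begin{lemma}\label{lem:mall}
\emph{(i)} If $(F,J),(G,K)\in\cg_{st}$, then
\[
E_s[F\Delta G]=(t-s)\,E_s\big[(\id\otimes\vp)(J)\,G+F\,(\vp\otimes\id)(K)\big].
\]
\emph{(ii)} If $t_0<t_1<\cdots<t_N$ and $(F_k,J_k)\in\cg_{t_kt_{k+1}}$, then
\[
\Big\|\sum_k(F_k-E_{t_k}F_k)\Big\|^2\le8\sum_k(t_{k+1}-t_k)\|J_k\|^2.
\]
\end{lemma}

\begin{proof}
It suffices to treat polynomials. For (i), apply the identity $\vp(Q\Delta)=(t-s)(\vp\otimes\vp)(\nabla Q)$ of \cite{Vo} to $Q=GcF$, with $c\in\ca_s$ arbitrary.

For (ii), let $F$ be a polynomial and $u\in[s,t]$. By freeness, $E_uF$ is a polynomial in $u$ and $\delta X_{su}$ with coefficients in $\ca_s$. It is also a martingale, so the product rule gives $F-E_sF=\int_s^tU_u\sharp dX_u$ with $U$ continuous and adapted. For $u<v\le t$, the increment $\delta X_{uv}$ is free from $\ca_u\cup\{\delta X_{vt}\}$. Integration by parts in $\delta X_{uv}$ and the isometry give, for $c,c'\in\ca_u$,
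\[
(v-u)(\vp\otimes\vp)((c'\otimes c)\cdot\nabla F)=\vp(Fc\,\delta X_{uv}\,c')=\int_u^v(\vp\otimes\vp)((c'\otimes c)\cdot U_w)\,dw.
\]
Letting $v\downarrow u$ yields $U_u=(E_u\otimes E_u)\nabla F$, so that $\|U_u\|\le\|\nabla F\|$. Now apply \eqref{BG}.
\end{proof}

\section{The rough-paths approach at the critical regularity}\label{sec:rough}

\subsection{Well-posedness and approximation}
Fix $\ga\in(\frac13,\frac12)$ and $p=1/\ga$. Let $(\ca_t)$ be a filtration of $\ca$ by unital $C^\ast$-subalgebras, and let $X\in\cac_1^\ga(\ca)$ be adapted and self-adjoint. A product L\'evy area above $X$ \cite[Definition 4.4]{DS} is a family of linear maps $\bx_{st}:\ca_s\ho\ca_s\to\ca_t$ such that
\[
\|\bx_{st}\|\lesssim|t-s|^{2\ga},\qquad\delta\bx_{sut}[U]=(U\sharp\delta X_{su})\,\delta X_{ut}.
\]
Set $\bx^\ast_{st}[U\otimes V]=\bx_{st}[V^\ast\otimes U^\ast]^\ast$. To an adapted self-adjoint path $Y$ we attach the self-adjoint increment
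\begin{multline*}
M_{st}=\si(Y_s)\sharp\delta X_{st}\\
+\sum_i\big\{\bx_{st}[\partial f_i(Y_s)\cdot\si(Y_s)]\,g_i(Y_s)+f_i(Y_s)\,\bx^\ast_{st}[\partial g_i(Y_s)\cdot\si(Y_s)]\big\}.
\end{multline*}
We say that $Y$ solves \eqref{eq} if $Y_0=A$ and $\sup_{s<t}\|\delta Y_{st}-M_{st}\|/|t-s|^{3\ga}<\infty$. By the sewing lemma, this is the notion of solution used in \cite[Theorem 4.15]{DS}.

Given partitions $D^n$ of $[0,T]$ with mesh $|D^n|\to0$, let $X^n$ be the linear interpolation of $X$ along $D^n$ and let $\bx^n_{st}[U]=\int_s^t(U\sharp\delta X^n_{su})\,dX^n_u$. The Wong--Zakai approximation $Y^n$ solves the ordinary equation
\begin{equation}\label{WZ}
Y^n_0=A,\qquad dY^n_t=\si(Y^n_t)\sharp dX^n_t.
\end{equation}

\begin{theorem}\label{thm:rough}
Let $f_i,g_i\in C_b^{1/\ga}(\R)$ and $A=A^\ast\in\ca_0$. Then \eqref{eq} has a unique solution $Y$. If moreover $X^n\to X$ in $\cac_1^\ga(\ca)$ and $\sup_{s<t}\|\bx^n_{st}-\bx_{st}\|/|t-s|^{2\ga}\to0$, then $Y^n\to Y$ in $\cac_1^\ga(\ca)$.
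\end{theorem}

\begin{proof}
The first two steps follow Davie's strategy \cite{Da}. Write the sum in $M_{st}$ as $\mathbb X_{st}[\si'(Y_s)]$, where $\si'(Y)$ is the pair of tensors
\[
\sum_i[\partial f_i(Y)\cdot\si(Y)]\otimes g_i(Y),\qquad\sum_if_i(Y)\otimes[\partial g_i(Y)\cdot\si(Y)].
\]
By Lemma \ref{lem:peller}, $\si$ is $C_b^p$ and $\si'$ is $C_b^{p-1}$ for the projective norms over each $\ca_t$. Put
\[
H_{st}=\si(Y_s)\sharp\delta X_{st},\quad R_{st}=\delta Y_{st}-H_{st},\quad S(Y,H)=\si(Y+H)-\si(Y)-d\si(Y)H.
\]
The identity for $\delta\bx$ gives
\begin{equation}\label{deltaM}
-\delta M_{sut}=\big[\si(Y_u)-\si(Y_u-R_{su})+S(Y_s,H_{su})\big]\sharp\delta X_{ut}+\mathbb X_{ut}[\si'(Y_u)-\si'(Y_s)].
\end{equation}

\smallskip
\noindent\textbf{Step 1: a priori bound.} Let $Y$ be adapted and defined on a finite partition, with $\|\delta Y_{st}-M_{st}\|\lesssim|t-s|^{3\ga}$ for consecutive points. Let $\rho$ be the maximum of $\|R_{st}\|/|t-s|^{2\ga}$ over the points of the partition in an interval $I$. By \eqref{deltaM}, $\|\delta M_{sut}\|\lesssim(1+\rho)|t-s|^{3\ga}$ on $I$. Removing points one at a time, as in Young's inequality, gives the same bound for $\delta Y_{st}-M_{st}$. Hence $\rho\lesssim1+(1+\rho)|I|^\ga$, and $\rho\lesssim1$ when $I$ is short. It follows that
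\begin{equation}\label{apriori}
\|\delta Y_{st}-M_{st}\|\lesssim|t-s|^{3\ga}\quad\text{for all points $s<t$ of the partition.}
\end{equation}
This step only uses that $\si$ is $C_b^2$ and that $\si'$ is bounded and Lipschitz.

\smallskip
\noindent\textbf{Step 2: uniqueness.} Let $Y,\tilde Y$ be two solutions and $Z=Y-\tilde Y$. On an interval $I$, let $\ep=\sup\|Z\|$ and let $\rho$ now be the supremum of $\|R_{st}-\tilde R_{st}\|/|t-s|^{2\ga}$. Then $\|\delta Z_{st}\|\lesssim(\ep+\rho)|t-s|^\ga$. The derivatives in $Y$ of $S(Y,H)$ and of $\si'(Y+H)-\si'(Y)$ are $O(\|H\|^{p-1})$ and $O(\|H\|^{p-2})$. Their derivatives in $H$ are $O(\|H\|)$ and $O(1)$. Since $p\ga=1$, \eqref{deltaM} yields
\[
\|\delta(M-\tilde M)_{sut}\|\lesssim\ep|t-s|+\rho|t-s|^{3\ga}.
\]
The left-hand side is also $O(|t-s|^{3\ga})$. We sum over the successive dyadic subdivisions of $[s,t]$, using the first bound for the first $C\Lambda(\ep)$ levels and the second one afterwards. This gives
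\[
\|\delta Z_{st}-(M-\tilde M)_{st}\|\lesssim\ep\Lambda(\ep)|t-s|+\rho|t-s|^{3\ga}.
\]
For short $I$ we deduce that $\rho\lesssim\ep+\ep\Lambda(\ep)|I|^{1-2\ga}$, and so
\[
\|\delta Z_{st}\|\lesssim\ep\big(|I|^\ga+\Lambda(\ep)|I|\big),\qquad s,t\in I.
\]
If $Z\neq0$, let $t_k$ be the first time at which $\|Z\|=2^{-k}$. Taking $I=[t_{k+1},t_k]$ gives $t_k-t_{k+1}\gtrsim1/k$ for all large $k$, which is impossible.

\smallskip
\noindent\textbf{Step 3: existence and convergence.} First define $Y^n$ on $D^n$ by $Y_0^n=A$ and $\delta Y^n_{st}=M_{st}$ for consecutive points. Let $\bar Y^n_t$ be its value at the last point of $D^n$ not exceeding $t$.

The $C^\ast$-algebra $\ell^\infty(\ca)/c_0(\ca)$ inherits a filtration, a path $X$ and an area, defined coordinatewise on elementary tensors. There $M_{st}$ is computed coordinatewise too, since the restrictions of $\partial f_i,\partial g_i$ to a compact square are absolutely convergent sums of products. By the identity for $\delta\bx$, moving $s$ and $t$ to the preceding grid points changes $M_{st}$ by $o(1)$. So \eqref{apriori} shows that every subsequence of $(\bar Y^n)$ defines a solution in the quotient algebra. By Step 2, any two subsequences define the same solution. Thus $(\bar Y^n_t)$ is a Cauchy sequence, and its limit $Y$ solves \eqref{eq}.

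Now let $Y^n$ solve \eqref{WZ}. By Taylor's formula, its restriction to $D^n$ satisfies the hypothesis of Step 1 with $\bx^n$ in place of $\bx$. The same argument then gives $Y^n\to Y$ pointwise. Step 1, together with \eqref{WZ} inside each cell, also gives
\[
\delta Y^n_{st}=\si(Y^n_s)\sharp\delta X^n_{st}+O(|t-s|^{2\ga})\qquad\text{for all }s<t.
\]
Hence the convergence is uniform, and $\|\delta(Y^n-Y)_{st}\|\le(o(1)+C|t-s|^\ga)|t-s|^\ga$. Together these imply convergence in $\cac_1^\ga(\ca)$.
\end{proof}

\subsection{Limits of the pathwise approach}

\begin{proposition}\label{prop:sharp1}
For every $\alpha<1/\ga$, there are coefficients in $C_b^\alpha$, a path $X\in\cac_1^\ga$ and a product L\'evy area for which \eqref{eq} has two solutions.
\end{proposition}

\begin{proof}
We may assume $\alpha\in(2,p)$. Take $\ca=\C$ and $A=0$. Let $V\in C^{\alpha-1}$ be real and compactly supported, with $V=0$ on $\R_-$ and $V(\xi)=\xi^{\alpha-1}$ on $[0,1]$. Set
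\[
\Phi(\xi)=\int_0^\xi\exp\Big(\int_0^\zeta V\Big)d\zeta,\qquad a=\Phi'\circ\Phi^{-1}\in C_b^\alpha,\qquad\si(x,y)=\tfrac12(a(x)+a(y)).
\]
For a real $2\ga$-H\"older path $h$, the formula $\bx_{st}[1\otimes1]=\frac12(\delta X_{st})^2+\delta h_{st}$ defines a product L\'evy area. Where $X$ and $h$ are piecewise linear, \eqref{eq} is the ordinary equation $dY=a(Y)\,dX+(aa')(Y)\,dh$. With $Y=\Phi(\xi)$, it becomes $d\xi=dX+V(\xi)\,dh$.

Let $z_k=k^{-1/\alpha}$ and $t_k=\sum_{j\ge k}z_j^p$, which is finite because $\alpha<p$. Put $h_k=\int_{z_{k+1}}^{z_k}z^{1-\alpha}dz\lesssim z_k^2$. Whenever $t_k\le T$, split $[t_{k+1},t_k]$ into four equal parts and perform these linear moves in turn: $h$ from $0$ to $h_k$, $X$ from $0$ to $-z_k$, $h$ back to $0$, and $X$ back to $0$. Elsewhere put $X=h=0$. Then $X$ is $\ga$-H\"older and $h$ is $2\ga$-H\"older.

On $(0,T]$, one solution is $\xi=X$. Another one moves during the $k$-th cycle from $z_{k+1}$ to $z_k$, then to $0$, stays there, and returns to $z_k$. Both tend to $0$ as $t\to0$. Step 1, applied on fine partitions of $[t_k,T]$, gives \eqref{apriori} uniformly in $k$. Hence both yield solutions on $[0,T]$.
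\end{proof}

\section{The free Brownian motion case}\label{sec:free}

\subsection{The main result}
From now on $X$ is a free Brownian motion, as in Section \ref{subsec:free}. Put
\[
\ka(x,y)=\frac{a(x)\re\si(x,y)-|\si(x,y)|^2}{x-y}\,1_{\{x\ne y\}},\qquad b_\mu(x)=\int\ka(x,y)\,\mu(dy).
\]
A \emph{Stratonovich solution} of \eqref{eq} is a norm-continuous, adapted, self-adjoint process $Y$ such that
\begin{equation}\label{strato}
Y_t=A+\int_0^t\si(Y_u)\sharp dX_u+\int_0^tb_{\mu_u}(Y_u)\,du,\qquad\mu_u=\text{law of }Y_u,
\end{equation}
the last integral being taken in $L^2(\vp)$. For smooth coefficients, this drift is the It\^o--Stratonovich correction of \cite[Proposition 5.6]{DS}. Indeed, that correction has the kernel \eqref{ktilde} below, and the difference on the diagonal is negligible by Lemma \ref{lem:atoms}.

\begin{theorem}\label{thm:free}
Let $f_i,g_i$ be bounded and Lipschitz, and let $A=A^\ast\in\ca_0$.

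\noindent\emph{(i)} Equation \eqref{strato} has a unique solution $Y$.

\noindent\emph{(ii)} For any partitions $D^n$ with $|D^n|\to0$, equation \eqref{WZ} has a unique solution $Y^n$, and $Y^n\to Y$ in $\cac_1^\ga(\ca)$ for every $\ga<\frac12$.

\noindent\emph{(iii)} This convergence persists if the $n$-th equation \eqref{WZ} uses coefficients $f_i^n,g_i^n$ that are uniformly bounded, uniformly Lipschitz, and converge locally uniformly to $f_i,g_i$.
\end{theorem}

\begin{remark}
Since the convergence is in norm, it can be localized by truncating the coefficients. For locally Lipschitz coefficients, a solution therefore exists and is unique up to explosion, and (ii) holds for large $n$ on every compact interval before explosion.
\end{remark}

The proof occupies the next three subsections. We first record that
\begin{equation}\label{kernel}
|\ka(x,y)|\lesssim|\si(x,y)|,\qquad|\ka(x,y)-\ka(x',y')|\lesssim r\Big(1+\frac{|\si(x,y)|}{|x-y|+r}\Big),
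\end{equation}
where $r=\max(|x-x'|,|y-y'|)$. Indeed, $\ka=\re(\bar\si q)$ for the bounded function $q(x,y)=\frac{a(x)-\si(x,y)}{x-y}1_{\{x\ne y\}}$. The bound $|q(x,y)-q(x',y')|\lesssim r/(|x-y|+r)$ is trivial if $|x-y|\le4r$, and follows from the quotient rule otherwise.

\subsection{The law of a solution, and uniqueness}
By \eqref{kernel}, the drift is regular as soon as $\mu_t$ is spread out wherever $a\neq0$. We begin with a qualitative statement of this kind, which only uses that the coefficients are bounded and continuous.

\begin{lemma}\label{lem:atoms}
If $Y$ satisfies \eqref{itoproc}, then for almost every $t$ the law $\mu_t$ has no atom in $\{a\ne0\}$.
\end{lemma}

\begin{proof}
Let $w(x)=\sqrt{x^2+\ep^2}$ and $\psi_t=w*\mu_t$. Then $\psi_t$ is convex, $|\psi_t'|\le1$ and $\psi_t''(x)\ge\mu_t(\{x\})/\ep$. Expand $w(x-y)$ as a rapidly convergent series of products on a compact square and use \eqref{ito}. We get
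\[
\frac d{dt}\iint w(x-y)\,\mu_t(dx)\mu_t(dy)=\iint|\si|^2\partial(\psi_t')\,d\mu_t\,d\mu_t+2\vp(\psi_t'(Y_t)\beta_t).
\]
The double integrand on the right is nonnegative. Keeping only the diagonal gives $\int_0^T\sum_xa(x)^2\mu_t(\{x\})^3\,dt=O(\ep)$, and we let $\ep\to0$.
\end{proof}

For constant $\si$, the next estimate is a known property of free convolution with a semicircular law \cite{Bi}; see \cite{BLL} for related Dyson-type equations. The proof uses two classical devices, the Lamperti change of variable and the complex characteristics of the Burgers equation.

\begin{proposition}\label{prop:density}
Every solution of \eqref{strato} satisfies, for $t\in(0,T]$, $x\in\R$ and $r>0$,
\[
|a(x)|\,\mu_t([x-r,x+r])\lesssim r/\sqrt t.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: change of variable.} Fix a connected component $I$ of $\{a\ne0\}$. Changing $\si$ into $-\si$ affects neither $\ka$ nor $|\si|$, so we may assume that $a>0$ on $I$. Since $a$ is bounded and Lipschitz, a primitive $\xi$ of $1/a$ maps $I$ bijectively onto $\R$.

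For $x\in I$ and $y\ne x$, let $\Gamma(x,y)=(\xi(x)-\xi(y))^{-1}$ if $y\in I$, and $\Gamma(x,y)=0$ otherwise. Then
\[
\frac{a(x)}{x-y}=\Gamma(x,y)+O(1),\qquad\varrho(x,y):=\frac{\re\si(x,y)}{x-y}-\Gamma(x,y)=O(1).
\]
The first estimate follows from the mean value theorem if $y\in I$, and from the vanishing of $a$ somewhere between $x$ and $y$ otherwise. The second follows from the first. Consequently, for almost every $x\in I$,
\begin{equation}\label{dvarrho}
a(x)\,\partial_x\varrho=\frac{a(x)\,\partial_x\re\si}{x-y}-\frac{a(x)\re\si}{(x-y)^2}+\Gamma^2=O(1+|\Gamma|).
\end{equation}

Let $\nu_t$ be the image of $\mu_t|_I$ under $\xi$, and define the bounded function $B_t$ by $B_t(\xi(x))=\int_{y\neq x}\varrho(x,y)\,\mu_t(dy)$. For $c\in C_c^\infty(\R)$, the function $\psi=(c\circ\xi)1_I$ is $C^{1,1}$ with compact support in $I$. By mollification and Lemma \ref{lem:atoms}, \eqref{ito} holds for $\psi$ with the diagonal removed. After symmetrizing the drift term, it reads
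\begin{equation}\label{weak}
\frac d{dt}\int\psi\,d\mu_t=\frac12\iint_{x\ne y}\re\si(x,y)\,\partial(a\psi')(x,y)\,\mu_t(dx)\mu_t(dy).
\end{equation}
Since $a\psi'=(c'\circ\xi)1_I$, this means that
\[
\frac d{dt}\int c\,d\nu_t=\frac12\iint\partial(c')\,d\nu_t\,d\nu_t+\int c'B_t\,d\nu_t.
\]

\smallskip
\noindent\textbf{Step 2: characteristics.} For $z=\zeta_0+i\eta$ with $\eta>0$, set
\[
G_t(z)=\int\frac{\nu_t(d\zeta)}{\zeta-z},\qquad U_t(z)=\int\frac{\nu_t(d\zeta)}{|\zeta-z|},\qquad\bar B_t(z)=\frac1\eta\int_{\zeta_0}^{\zeta_0+\eta}B_t.
\]
After a cutoff we may take $c(\zeta)=(\zeta-z)^{-1}$, which gives
\[
\partial_tG_t(z)=\big(G_t(z)-\bar B_t(z)\big)\,\partial_zG_t(z)-\int\frac{B_t(\zeta)-\bar B_t(z)}{(\zeta-z)^2}\,\nu_t(d\zeta).
\]
If $|\zeta-\zeta_0|\le r$, then
\[
|B_t(\zeta)-B_t(\zeta_0)|\lesssim r+r\int\frac{\nu_t(d\zeta')}{|\zeta'-\zeta_0|+r}.
\]
To see this, use the boundedness of $\varrho$ when $|\xi(y)-\zeta_0|\le2r$, and integrate \eqref{dvarrho} for the other $y$. Taking $r=|\zeta-z|$, we get $|B_t(\zeta)-\bar B_t(z)|\lesssim|\zeta-z|(1+U_t(z))$.

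The field $\bar B_u-G_u$ is measurable in $u$. It is bounded and Lipschitz in $z$ on each half-plane $\{\im z\ge\eta_0\}$, and its imaginary part is nonpositive. Hence the equation $\dot z_u=\bar B_u(z_u)-G_u(z_u)$ can be solved backwards from any $(t,z)$, with $\im z_u\ge\im z$ for $u\le t$. Along this curve,
\begin{equation}\label{charac}
\Big|\frac d{du}G_u(z_u)\Big|\lesssim1+U_u(z_u)^2,\qquad\frac d{du}\im z_u=-\im G_u(z_u).
\end{equation}

\smallskip
\noindent\textbf{Step 3: closing the estimate.} Fix $\eta_0>0$ and let
\[
K=\sup\{\sqrt u\,\im G_u(z):\ u\le T,\ \im z\ge\eta_0\}<\infty.
\]
Since $|\zeta-z|^{-1}\le\sqrt2\int_\eta^\infty|\zeta-\zeta_0-iy|^{-2}dy$, we have for $\eta\ge\eta_0$
\begin{equation}\label{Ubound}
U_u(z)\lesssim1+\int_\eta^{\eta+1}\im G_u(\zeta_0+iy)\,\frac{dy}y\lesssim1+\frac K{\sqrt u}\Lambda(\eta).
\end{equation}
Choose $(t,z)$ with $\im z\ge\eta_0$ and $N:=\im G_t(z)\ge K/(2\sqrt t)$. We want to prove $K\lesssim1$, so we may assume $N\ge1$. Let $c_0>0$ be a small constant. Follow the characteristic backwards from $(t,z)$ until the first time $v\le t$ at which
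\[
v=t/2,\qquad\text{or}\quad\im z_v\ge c_0,\qquad\text{or}\quad\im G_v(z_v)=N/2.
\]
On $[v,t]$, the height $\im z_u$ decreases at speed at least $N/2$. Using it as the integration variable, we deduce from \eqref{charac} and \eqref{Ubound} that
\[
|G_t(z)-G_v(z_v)|\le CN\int_0^{c_0}\Lambda(\eta)^2\,d\eta\le N/4
\]
if $c_0$ is small enough. This excludes the third case. Moreover $N/2\le\im G_v(z_v)\le1/\im z_v$. In the second case we get $N\le2/c_0$. In the first case $\im z_v\ge Nt/4$, and so $N^2t\le8$. Thus $K\lesssim1$, uniformly in $\eta_0$ and $I$.

It follows that $\nu_t([\zeta_0-r,\zeta_0+r])\le2r\im G_t(\zeta_0+ir)\lesssim r/\sqrt t$. Now let $x\in I$. If $a(x)\le2r\Lip(a)$, the claim is trivial. Otherwise $a\ge a(x)/2$ on $[x-r,x+r]$, so $\xi$ maps this interval onto one of length at most $4r/a(x)$, and the claim follows.
\end{proof}

Since $|\si(x,y)|\le|a(x)|+C|x-y|$, Proposition \ref{prop:density} and a dyadic decomposition give the first bound below. The second one then follows from \eqref{kernel}:
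\begin{equation}\label{loglip}
\int\frac{|\si(x,y)|}{|x-y|+r}\,\mu_t(dy)\lesssim\frac{\Lambda(r)}{\sqrt t},\qquad|b_{\mu_t}(x+r)-b_{\mu_t}(x)|\lesssim\frac{r\Lambda(r)}{\sqrt t}.
\end{equation}

\begin{proposition}\label{prop:unique}
Equation \eqref{strato} has at most one solution.
\end{proposition}

\begin{proof}
Let $Y,\tilde Y$ be solutions. Left multiplication by $Y_t$ and right multiplication by $\tilde Y_t$ commute on $L^2(\vp)$. So there is a probability measure $\pi_t$ on $\R^2$ with $\vp(f(Y_t)g(\tilde Y_t))=\int f(x)g(x')\,\pi_t(dx,dx')$. In particular
\[
e(t):=\|Y_t-\tilde Y_t\|_2^2=\int(x-x')^2d\pi_t,\qquad\|f(Y_t)-f(\tilde Y_t)\|_2^2\le\Lip(f)^2e(t).
\]
By the product rule,
\[
e'(t)=\|\si(Y_t)-\si(\tilde Y_t)\|_2^2+2\iint(x-x')\big(\ka(x,y)-\ka(x',y')\big)\,\pi_t(dx,dx')\,\pi_t(dy,dy').
\]
The first term is $O(e(t))$. By \eqref{kernel}, the last integrand is at most a constant times $r^2(1+|\si(x,y)|/(|x-y|+r))$. This majorant is invariant under exchanging $(x,x')$ and $(y,y')$, so it suffices to integrate it over the set where $r=|x-x'|$. We use \eqref{loglip}, the bound $\Lambda(r)\lesssim\Lambda(r^2)$ and Jensen's inequality to obtain
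\[
e'(t)\lesssim t^{-1/2}\int(x-x')^2\Lambda((x-x')^2)\,d\pi_t\le t^{-1/2}e(t)\Lambda(e(t)).
\]
As $e(0)=0$, Osgood's lemma gives $e=0$.
\end{proof}

\subsection{Approximation in $L^2(\vp)$}
We treat (ii) and (iii) together, and write $\si^n$ for the coefficient of the $n$-th equation. By Lemma \ref{lem:AP}, on each cell of $D^n$ the vector field in \eqref{WZ} is bounded and has a multiple of $r\Lambda(r)$ as a modulus of continuity. By Osgood's theorem, $Y^n$ exists, is unique, and depends continuously on the coefficients for the uniform norm. For fixed $n$, mollifying the coefficients thus changes $Y^n$ and $\dot Y^n$ as little as we wish. \emph{We may therefore assume that $f^n_i,g^n_i$ are smooth}, provided that our constants involve only their suprema and Lipschitz norms.

For $u$ in a cell $[t_k,t_{k+1})$ of $D^n$, set
\[
\bar Y^n_u=Y^n_{t_k},\qquad\beta^n_u=(t_{k+1}-t_k)^{-1}E_{t_k}\big[\delta Y^n_{t_kt_{k+1}}\big],
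\]
and let $\mu^n_u$ be the law of $\bar Y^n_u$ (with $\bar Y^n_T=Y^n_T$). Fix a continuous $\chi:\R_+\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $\ep>0$, let $b^\ep_\mu$ be defined as $b_\mu$, but with the continuous kernel $\ka^\ep(x,y)=\ka(x,y)\chi(|x-y|/\ep)$. Put
\[
Q_\ep(\mu)=\ep+\sup_x\int|a(y)|\,(2-|x-y|/\ep)_+\,\mu(dy).
\]
By \eqref{kernel}, $\|b_\mu-b_\mu^\ep\|_\infty\lesssim Q_\ep(\mu)$.

\begin{lemma}\label{lem:consist}
One has $\|\beta^n_u\|\lesssim1$ and $\|\delta Y^n_{st}\|\lesssim|t-s|^{1/2}$. As $n\to\infty$, in norm and uniformly in time,
\begin{equation}\label{almost}
\bar Y^n_t=A+\int_0^t\si(\bar Y^n_u)\sharp dX_u+\int_0^t\beta^n_u\,du+o(1),
\end{equation}
and for each fixed $\ep>0$,
\begin{equation}\label{driftapprox}
\|\beta^n_u-b^\ep_{\mu^n_u}(\bar Y^n_u)\|\lesssim Q_\ep(\mu_u^n)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider one cell $[s,t]$, with $h=t-s$ and $\Delta=\delta X_{st}$, so that $\|\Delta\|=2\sqrt h$. The path $y_\theta=Y^n_{s+\theta h}$, $\theta\in[0,1]$, solves $\dot y=\si^n(y)\sharp\Delta$. Let $J$ solve $J_0=0$ and
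\[
\dot J=\si^n(y)+\sum_i\big\{(1\otimes\Delta g^n_i(y))\cdot\partial f^n_i(y)+(f^n_i(y)\Delta\otimes1)\cdot\partial g^n_i(y)\big\}\cdot J.
\]
By \eqref{chain}, the system for $(y,J)$ is a locally Lipschitz equation in the real Banach space $\{(F,J)\in\cg_{st}:F=F^\ast\}$. Hence $(y_\theta,J_\theta)\in\cg_{st}$.

In the spatial norm one has $\|\partial f(y)\|\le\Lip(f)$, so the sum above is $O(\sqrt h)$. Also $\|y_\theta-y_0\|\lesssim\sqrt h$, and Lemma \ref{lem:AP} gives $\|\si^n(y_\theta)-\si^n(y_0)\|\lesssim h^{3/8}$. Therefore
\begin{equation}\label{J}
J_\theta=\theta\si^n(y_\theta)+O(h^{3/8})=\theta\si^n(y_0)+O(h^{3/8}).
\end{equation}
Apply Lemma \ref{lem:mall}(i) to each term $f^n_i(y_\theta)\Delta g^n_i(y_\theta)$ and insert \eqref{J}. Writing $\mu_{(\theta)}$ for the law of $y_\theta$, we find
\[
\beta^n_s=\int_0^12\theta\,E_s\Big[\int\tilde\ka^n(y_\theta,x')\,\mu_{(\theta)}(dx')\Big]d\theta+O(h^{3/8}),
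\]
where
\begin{equation}\label{ktilde}
\tilde\ka^n(x,x')=\frac12\sum_i\big\{\partial f^n_i(x,x')\si^n(x,x')g^n_i(x)+f^n_i(x)\partial g^n_i(x',x)\si^n(x',x)\big\}.
\end{equation}
Off the diagonal, $\tilde\ka^n$ is the kernel $\ka$ associated with $\si^n$. Everywhere, $|\tilde\ka^n|\lesssim|\si^n|$. In particular $\beta^n$ is bounded.

Next, let $F=y_1-y_0-\si^n(y_0)\sharp\Delta$. Then $E_sF=h\beta^n_s$ and $(F,J_1-\si^n(y_0))\in\cg_{st}$. Lemma \ref{lem:mall}(ii) and \eqref{J} show that for all $u<v$ in $D^n$,
\[
\delta Y^n_{uv}=\int_u^v\si^n(\bar Y^n_w)\sharp dX_w+\int_u^v\beta^n_w\,dw+O\big(|D^n|^{3/8}|v-u|^{1/2}\big).
\]
With \eqref{BG}, this proves the H\"older bound on $D^n$. Inside a cell that bound follows from \eqref{WZ}. All spectra thus lie in a fixed compact interval, over which $\si^n\to\si$ uniformly, and \eqref{almost} follows.

Over the same interval,
\[
|\tilde\ka^n(x,x')-\ka^\ep(x,x')|\lesssim(|a(x')|+\ep)1_{\{|x-x'|\le\ep\}}+o(1).
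\]
For fixed $\ep$, both $b^\ep_\mu(y)$ and $Q_\ep(\mu)$, where $\mu$ is the law of $y$, are uniformly norm-continuous functions of $y$ on bounded sets. We may therefore replace $y_\theta$ with $y_0\in\ca_s$ at a cost $o(1)$. This proves \eqref{driftapprox}.
\end{proof}

Fix a free ultrafilter $\cu$ on $\mathbb N$. Let $\ca^\cu$ be the tracial ultrapower of $\ca$, with the filtration $(\ca_t^\cu)$. Freeness passes to the limit, so $X$ is a free Brownian motion in $\ca^\cu$. Let $Y^\cu_t$ be the class of $(\bar Y^n_t)_n$, and let $\mu_t$ be its law.

\begin{proposition}\label{prop:limit}
The process $Y^\cu$ solves \eqref{strato}. Moreover, in norm and uniformly in $t$,
\begin{equation}\label{almost2}
\bar Y^n_t=A+\int_0^t\si(\bar Y^n_u)\sharp dX_u+\int_0^tb_{\mu_u}(\bar Y^n_u)\,du+o(1)\qquad\text{along }\cu.
\end{equation}
\end{proposition}

\begin{proof}
By the H\"older bound and \eqref{BG}, the stochastic integrals in \eqref{almost} are approximated in norm by their Riemann sums, uniformly for large $n$. Hence $Y^\cu-A-\int\si(Y^\cu)\sharp dX$ is the class of $(\int\beta^n)_n$. This path is adapted and Lipschitz in norm. It is therefore the integral of its $L^2$-derivative, which is bounded in norm. So $Y^\cu$ has the form \eqref{itoproc}. By Lemma \ref{lem:atoms}, the measure $|a|\mu_u$ has no atom for almost every $u$. Dominated convergence then gives $\int_0^TQ_\ep(\mu_u)\,du\to0$ as $\ep\to0$.

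By the H\"older bound again, $\mu^n_u\to\mu_u$ along $\cu$ in Wasserstein distance, uniformly in $u$. So we may replace $\mu^n_u$ with $\mu_u$ in \eqref{driftapprox}. Since $\ka^\ep$ is continuous, the class of $(\int_0^tb^\ep_{\mu_u}(\bar Y^n_u)\,du)_n$ is $\int_0^tb^\ep_{\mu_u}(Y^\cu_u)\,du$. Both claims now follow from $\|b_\mu-b^\ep_\mu\|_\infty\lesssim Q_\ep(\mu)$ on letting $\ep\to0$.
\end{proof}

\subsection{Approximation in operator norm}
By Propositions \ref{prop:unique} and \ref{prop:limit}, any two subsequences of $(\bar Y^n)$ have the same class in $\ca^\cu$. We now show that they also have the same class in the \emph{norm} ultrapower
\[
\cb=\ell^\infty(\ca)/\{(x_n):\lim\nolimits_\cu\|x_n\|=0\}.
\]
Let $\cb_t$ be the image of $\ell^\infty(\ca_t)$ in $\cb$. The limit trace $\vp_\cu$ on $\cb$ is not faithful.

A Gronwall argument based on \eqref{BG} and Lemma \ref{lem:AP} only gives $e(t)\lesssim\int_0^te\Lambda(e)^2$ for the squared error, even without drift, and this does not force $e=0$. We change the metric instead. For self-adjoint elements of a unital $C^\ast$-algebra, set
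\[
\dd(y,\tilde y)=\sup\big\{\|f(y)-f(\tilde y)\|:\ d\ge1,\ f:\R\to M_d(\C),\ \Lip(f)\le1\big\}.
\]
One may take $f$ constant on either side of an interval containing the two spectra. So Lemma \ref{lem:AP} gives, on bounded sets,
\begin{equation}\label{metric}
\|y-\tilde y\|\le\dd(y,\tilde y)\lesssim\|y-\tilde y\|^{3/4}.
\end{equation}

Given times $u_j=s+j\eta$, $0\le j\le N$, and real Lipschitz functions $c_j$, let $\Psi:W_0\mapsto W_N$ be the Euler map
\begin{equation}\label{euler}
W_{j+1}=W_j+c_j(W_j)+\si(W_j)\sharp\delta X_{u_ju_{j+1}}.
\end{equation}
It turns out that $\Psi$ is Lipschitz for $\dd$ on pairs that the trace cannot distinguish.

\begin{proposition}\label{prop:key}
If $y,\tilde y\in\cb_s$ are self-adjoint and $\vp_\cu((y-\tilde y)^2)=0$, then
\[
\dd(\Psi(y),\Psi(\tilde y))\le\lambda\,\dd(y,\tilde y),\qquad\lambda=\exp\Big(CN\eta+\sum_j\Lip(c_j)\Big).
\]
\end{proposition}

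The proof uses the Fock model of a semicircular system \cite{Sh} and a Wold decomposition \cite{MS}. Creation operators have been used in a related way to study norms in reduced free products \cite{Sk,GK}. Here they reduce the problem to a rank-one perturbation, for which Hilbert--Schmidt estimates are available.

\begin{proof}
\textbf{Step 1: a representation.} Let $\ca_s$ act on the first factor of
\[
\mathcal F=\bigoplus_{k\ge0}\big(L^2(\ca_s)\otimes\C^N\big)^{\otimes k}\otimes L^2(\ca_s),
\]
and put $\ell_jv=1\otimes e_j\otimes v$ for $0\le j<N$. In the state of the cyclic vector $1$, the operators $\ell_j+\ell_j^\ast$ form a standard semicircular system free from $\ca_s$ \cite{Sh}. As $\vp$ is faithful, this gives a faithful representation of the $C^\ast$-algebra generated by $\ca_s$ and the increments in \eqref{euler}. Now represent the norm ultrapower of $B(\mathcal F)$ faithfully on a Hilbert space $H$. There,
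\[
\delta X_{u_ju_{j+1}}=\sqrt\eta\,(\ell_j+\ell_j^\ast),\qquad\ell_i^\ast\,b\,\ell_j=1_{\{i=j\}}\vp_\cu(b)\quad(b\in\cb_s).
\]

\smallskip
\noindent\textbf{Step 2: reduction to rank one.} Let $\mathcal E$ be the GNS space of $(\cb_s,\vp_\cu)$. The last relation says that $b\otimes e_j\otimes v\mapsto b\ell_jv$ is an isometry from $\mathcal E\otimes\C^N\otimes H$ onto a subspace $H_+\subset H$. This subspace reduces $\cb_s$. Since $\vp_\cu$ is a trace, $y-\tilde y$ acts as zero on $\mathcal E$, and hence on $H_+$.

Let $H_0=H_+^\perp$. Iterating the isometry embeds $K\otimes H_0$ into $H$, where
\[
K=\bigoplus_{k\ge0}(\mathcal E\otimes\C^N)^{\otimes k}.
\]
The subspace $K\otimes H_0$ reduces $\cb_s$ and the $\ell_j$. Its orthogonal complement lies in $H_+$, so $\Psi(y)=\Psi(\tilde y)$ on that complement. On $K\otimes H_0$, each $\ell_j$ acts on the factor $K$ only, by $v\mapsto1\otimes e_j\otimes v$, and
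\[
y=P\otimes y_0+y_+\otimes1,\qquad\tilde y=P\otimes\tilde y_0+y_+\otimes1.
\]
Here $P$ is the rank-one projection onto the summand $k=0$, and $y_0,\tilde y_0$ are the restrictions of $y,\tilde y$ to $H_0$. The operator $y_+$ vanishes on the summand $k=0$. On the others it is the common action of $y$ and $\tilde y$ on the first factor $\mathcal E$.

For $x\in\R$, run the scheme \eqref{euler} in $B(K)$ from $W_0=xP+y_+$, and call the result $F(x)$. Evaluation at $y_0$ is a unital $\ast$-homomorphism from continuous $B(K)$-valued functions to $B(K\otimes H_0)$, and likewise for $\tilde y_0$. Hence, on $K\otimes H_0$,
\begin{equation}\label{Frep}
\Psi(y)=F(y_0),\qquad\Psi(\tilde y)=F(\tilde y_0).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the Hilbert--Schmidt estimate.} Let $W_j,W_j'$ be the schemes associated with $x,x'$, and let $Z_j=W_j-W'_j$. Then $\|Z_0\|_{\HS}=|x-x'|$. Write $[f]=f(W_j)-f(W_j')$ and $S_j=\ell_j+\ell_j^\ast$, so that
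\[
Z_{j+1}=Z_j+[c_j]+\sqrt\eta\sum_i\big\{[f_i]\,S_j\,g_i(W_j)+f_i(W_j')\,S_j\,[g_i]\big\}.
\]
By Lemma \ref{lem:HS}, $\|[f]\|_{\HS}\le\Lip(f)\|Z_j\|_{\HS}$.

Let $K_j\subset K$ be the closed span of the tensors in which the letter $e_j$ occurs. It reduces the unital $C^\ast$-algebra generated by $P$, $y_+$ and $S_0,\dots,S_{j-1}$. Let $\mathcal I_j$ be the $\ast$-ideal of those elements of this algebra that vanish on $K_j$. Since $P\in\mathcal I_j$, the operator $Z_j$ and all the $[f]$ lie in $\mathcal I_j$. Since $\ell_j$ maps into $K_j$, we have $zS_jz'=0$ for all $z,z'\in\mathcal I_j$. By cyclicity of the trace, the sum above is therefore orthogonal to $Z_j+[c_j]$ for the Hilbert--Schmidt inner product. Thus
\[
\|Z_{j+1}\|_{\HS}^2\le\big((1+\Lip(c_j))^2+C\eta\big)\|Z_j\|^2_{\HS},
\]
and so $\|F(x)-F(x')\|_{\HS}\le\lambda|x-x'|$.

\smallskip
\noindent\textbf{Step 4: conclusion.} Let $f:\R\to M_d(\C)$ be $1$-Lipschitz. By Step 3 and Lemma \ref{lem:HS}, the function $x\mapsto f(F(x))\in M_d(\C)\otimes B(K)$ is $\lambda$-Lipschitz in operator norm. So are its compressions to finite-dimensional subspaces of $K$, and these are matrix-valued. With \eqref{Frep}, we conclude that
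\[
\|f(\Psi(y))-f(\Psi(\tilde y))\|\le\lambda\,\dd(y_0,\tilde y_0)\le\lambda\,\dd(y,\tilde y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take two subsequences of $(\bar Y^n)$, and let $y_t,\tilde y_t\in\cb_t$ be their classes. By Propositions \ref{prop:unique} and \ref{prop:limit}, $\vp_\cu((y_t-\tilde y_t)^2)=0$ for all $t$. Both subsequences satisfy \eqref{almost2} with the same functions $b_u=b_{\mu_u}$, and these obey \eqref{loglip}.

Fix $\tau\le1$ and an interval $[s,s+\tau]\subset[0,T]$. Let $\hat b_u$ be a mollification of $b_u$ at scale $\tau^3$. By \eqref{loglip},
\[
\Lip(\hat b_u)\lesssim u^{-1/2}\Lambda(\tau),\qquad\|\hat b_u-b_u\|_\infty\lesssim u^{-1/2}\tau^2,
\]
and $\hat b_u$ is $\frac34$-H\"older with constant $O(u^{-1/2})$. Let $\Psi$ be the Euler map on $[s,s+\tau]$ with step $\eta\le\tau^4$ and $c_j=\int_{u_j}^{u_{j+1}}\hat b_u\,du$.

Start the scheme at $W_0=y_s$ and let $e=\max_j\|y_{u_j}-W_j\|$. For $u\in[u_j,u_{j+1}]$ we have $\|y_u-W_j\|\lesssim e+\tau^2$. Compare \eqref{euler} with \eqref{almost2} coordinatewise, using \eqref{BG}, Lemma \ref{lem:AP} and $\int_s^{s+\tau}u^{-1/2}du\le2\sqrt\tau$. In the limit along $\cu$, this gives
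\[
e\lesssim\sqrt\tau\,\big((e+\tau^2)^{3/4}+\tau^2\big),
\]
and so $e\lesssim\tau^2$. By \eqref{metric}, $\dd(y_{s+\tau},\Psi(y_s))\lesssim\tau^{3/2}$, and the same holds for $\tilde y$. Proposition \ref{prop:key} now yields
\[
\dd(y_{s+\tau},\tilde y_{s+\tau})\le\exp\Big(C\tau+C\Lambda(\tau)\int_s^{s+\tau}\frac{du}{\sqrt u}\Big)\,\dd(y_s,\tilde y_s)+C\tau^{3/2}.
\]
Suppose that $y_{t_0}=\tilde y_{t_0}$, and iterate this inequality over $[t_0,t]$ with $\tau=(t-t_0)/k$. We obtain
\[
\dd(y_t,\tilde y_t)\lesssim\tau^{1/2}\exp\big(C\Lambda(\tau)\sqrt{t-t_0}\big).
\]
The right-hand side tends to $0$ as $k\to\infty$, provided that $C\sqrt{t-t_0}<\frac12$. Starting from $t_0=0$, finitely many such steps give $y=\tilde y$ on $[0,T]$.

The two subsequences were arbitrary, so $(Y^n_t)$ is a Cauchy sequence in $\ca$ for each $t$. Its limit $Y_t$ belongs to $\ca_t$ and equals $Y^\cu_t$. Hence $Y$ solves \eqref{strato}, and it is the only solution by Proposition \ref{prop:unique}. Finally, the uniform $\frac12$-H\"older bound of Lemma \ref{lem:consist} turns pointwise convergence into convergence in $\cac_1^\ga(\ca)$ for every $\ga<\frac12$.
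\end{proof}

\subsection{Optimality and open problems}

\begin{proposition}\label{prop:sharp2}
Let $\alpha\in(\frac12,1)$ and $f(x)=(x^2/(1+x^2))^{\alpha/2}$, so that $f\in C_b^\alpha$. On a suitable filtered space, the equation $dY=f(Y)\cdot dX+dX\cdot f(Y)$, $Y_0=0$, has two Stratonovich solutions driven by the same free Brownian motion.
\end{proposition}

\begin{proof}
Here $\si(x,y)=f(x)+f(y)$, and $\ka=\partial(f^2)$ off the diagonal. The kernel $\partial(f^2)$ is bounded and continuous, and it vanishes at $(0,0)$. By Lemma \ref{lem:atoms}, we may use it in place of $\ka$ in \eqref{strato}. Clearly $Y=0$ is a solution.

Let $Y^\ep$ be the solution given by Theorem \ref{thm:free} for the $C^1_b$ coefficient $f_\ep=(f^2+\ep^2)^{1/2}$, $0<\ep\le1$. Its drift kernel is again $\partial(f^2)$, so the $Y^\ep$ are uniformly $\frac12$-H\"older by \eqref{BG}. Since $f_\ep\to f$ uniformly, approximation by Riemann sums shows that the class $Y$ of $(Y^{1/n})_n$ in $\ca^\cu$ solves the equation with coefficient $f$.

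Put $\xi_\ep(x)=\int_0^x1/f_\ep$ and take $\psi=\xi_\ep^2/2$ in \eqref{ito}. As in \eqref{weak}, we get
\[
\frac d{dt}\vp(\psi(Y^\ep_t))=\iint\big(f_\ep(x)+f_\ep(y)\big)\,\partial\xi_\ep(x,y)\,\mu^\ep_t(dx)\mu^\ep_t(dy)\ge1,
\]
because $f_\ep\le\max(f_\ep(x),f_\ep(y))$ between $x$ and $y$. As $\alpha<1$, the function $\xi_0(x)=\int_0^x1/f$ is finite and continuous. It vanishes at $0$, and $|\xi_\ep|\le|\xi_0|$. Therefore $\vp_\cu(\xi_0(Y_t)^2)\ge2t$, and $Y\ne0$.
\end{proof}

Three questions are left open. Our proof of Theorem \ref{thm:free} gives no rate of convergence. For a general $\frac12$-H\"older driver, Theorem \ref{thm:rough} covers $C_b^{2+\ep}$ but not $C_b^2$. Finally, for the $q$-Brownian motion with $0<q<1$, Theorem \ref{thm:rough} and the area of \cite{DS2} give well-posedness in $C_b^{2+\ep}$. We do not know whether Lipschitz coefficients suffice there, since our argument relies on the closed equation \eqref{weak} for the law.

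\end{document}
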